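\documentclass[11pt,oneside]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Zero-temperature chaos]{Zero-temperature chaos for reflection positive and two-body Ising interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a nearest-neighbour interaction on $\Z^2$, with finitely many spin values and symmetric pair potentials, for which no family of Gibbs states converges as the temperature tends to zero. Such interactions are reflection positive and cannot enforce aperiodic tilings. The example is explicit and involves no computation theory. The conclusion covers Gibbs states that are not shift-invariant, which answers a question of Chazottes and Hochman. We deduce that the equilibrium states of an Ising model can fail to converge, even when it has only a uniform field and a finite-range two-body coupling with all the symmetries of the square lattice.
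\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Let $F$ be a finite set and $\Phi$ a shift-invariant interaction of finite range on $F^{\Z^d}$. Write $\mathcal G(\beta)$ for its set of Gibbs states at inverse temperature $\beta$. The shift-invariant elements of $\mathcal G(\beta)$ are the equilibrium states \cite{Georgii}. The zero-temperature problem asks whether one can choose $\mu_\beta\in\mathcal G(\beta)$ so that $\mu_\beta$ converges weak-$*$ as $\beta\to+\infty$. Failure of convergence is known as chaotic temperature dependence.

For $d=1$ the limit always exists \cite{Bremont,Leplaideur,CGU}. Van Enter and Ruszel \cite{vER} found non-convergence for a nearest-neighbour model with spins in the circle; see also \cite{CRL}. For finite $F$, Chazottes and Hochman \cite{CH} constructed interactions in dimension $d\ge3$ for which no family of equilibrium states converges. Chazottes and Shinoda \cite{CS}, and Barbieri, Bissacot, Dalle Vedove and Thieullen \cite{BBDT}, reached $d=2$. Gayral, Sablik and Taati \cite{GST} characterized, up to computable affine homeomorphism, the sets of accumulation points of computable uniformly chaotic models.

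All of these finite-spin examples run Turing machines inside a hierarchical aperiodic tiling. This leaves a basic question:
\[
\textit{Can it happen in the classical families of lattice models?}
\]
We answer it affirmatively for two such families: the reflection positive nearest-neighbour models, and the Ising models with two-body couplings.

\subsection{The reflection positive case}

A nearest-neighbour Hamiltonian
\begin{equation}\label{eq:H}
H(\sigma)=\sum_{u\in\Z^d}\sum_{i=1}^d V_i(\sigma_u,\sigma_{u+e_i})
\end{equation}
is \emph{mirror symmetric} if $V_i(a,b)=V_i(b,a)$ for all $i,a,b$. The Ising, Potts, clock and Blume--Capel models are of this kind. Every such model is reflection positive with respect to the coordinate hyperplanes through sites \cite{FILS,Biskup}. It also has a ground state of period two in each direction, obtained by reflecting a unit cube of least energy. So mirror symmetric rules cannot force aperiodicity, and the methods above are unavailable.

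\begin{thm}\label{thm:main}
For every $d\ge2$ there are a finite set $F$, a mirror symmetric Hamiltonian \eqref{eq:H} and a function $\omega:F\to\{-1,+1\}$ such that, for $\beta_\ell=\ell\log 401$,
\[
\lim_{\ell\to\infty}\ \inf_{\mu\in\mathcal G(\beta_\ell)}\ \inf_{u\in\Z^d}\ (-1)^{\ell+1}\int\omega(\sigma_u)\,d\mu=1 .
\]
In particular no family of Gibbs states, shift-invariant or not, converges as $\beta\to+\infty$.
\end{thm}

The results of \cite{CH,CS,BBDT,GST} concern equilibrium states only. Whether a finite-range interaction can make every family of Gibbs states diverge is the first problem posed in \cite{CH}, and Theorem \ref{thm:main} solves it. The model also has infinitely many temperatures of phase coexistence (Proposition \ref{prop:coex}).

Non-convergence here comes from excitations. The low-temperature state contains a very dilute gas of rectangles, which pay a large energy at their corners and very little elsewhere. Mirror symmetry forces us to allow their contents to be folded along any row or column, so we let two exactly solvable random walks prescribe the folds. A linear rule modulo a prime $p$ then restricts the unfolded side length of the relevant rectangles to powers of $p$. As a result their density has a correction that oscillates in $\beta$, and we use this correction as the magnetic field of an Ising ferromagnet.

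The self-similarity of linear rules modulo $p$ is familiar from Ledrappier's example \cite{Led} and the triangular plaquette model \cite{NM,CFMT}, neither of which is mirror symmetric. Apart from the corners, our tiles are four-way deterministic in the sense of Kari and Papasoglu \cite{KP}.

\subsection{The isotropic case}

Our second result concerns interactions invariant under every isometry of $\Z^2$, where isometries move the sites and leave the spin values unchanged.

\begin{thm}\label{thm:iso}
Each of the following classes contains a model on $\Z^2$ for which no family of equilibrium states converges as $\beta\to+\infty$.
\begin{enumerate}
\item[(a)] Ising models
\[
H(\sigma)=-\sum_{\{u,v\}}J(u-v)\,\sigma_u\sigma_v-b\sum_u\sigma_u,\qquad\sigma_u\in\{-1,+1\},
\]
with $J$ finitely supported and invariant under the symmetries of the square.
\item[(b)] Models with finitely many spin values and
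\[
H(\sigma)=\sum_{\|u-v\|_2=1}U_1(\sigma_u,\sigma_v)+\sum_{\|u-v\|_2=\sqrt2}U_2(\sigma_u,\sigma_v),
\]
with $U_1,U_2$ symmetric.
\end{enumerate}
\end{thm}

Part (a) rests on a general simulation result: the pressure of any nearest-neighbour model is reproduced, up to normalization and an arbitrarily small exponential error, by an Ising model of this form. Earlier universality theorems use inhomogeneous couplings \cite{DC} or many spin values \cite{KC}. Encoding many symbols by the positions of few kinds of objects is a familiar device in tiling theory; see for instance \cite{GT}. Unlike Theorem \ref{thm:main}, Theorem \ref{thm:iso} makes no claim about non-invariant states.

Section \ref{sec:construction} defines the interaction and Section \ref{sec:analysis} proves Theorem \ref{thm:main}. Section \ref{sec:remarks} collects remarks and problems. Theorem \ref{thm:iso} is proved in Section \ref{sec:iso}.

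\section{Construction of the interaction}\label{sec:construction}

It suffices to treat $d=2$. For $d\ge3$ take $V_i=0$ for $i\ge3$; the restriction of a Gibbs state to each plane is then a Gibbs state of the planar model. Put $\Lambda_n=\{-n,\dots,n\}^2$ and
\[
p=401,\qquad c=\frac{729(p^2-1)}4,\qquad q=e^{-\beta},\qquad z=q^{200},\qquad t=\frac1{1+q^2}.
\]

A \emph{tile} is an array $\tau=(\tau_{ij})_{i,j\in\{0,1\}}$ with entries in $\mathbb F_p\cup\{\circ\}$, where $i$ is the horizontal index. We require that the positions of the entries other than $\circ$ form a product set $I\times J$, possibly empty, and that the following hold.
\begin{itemize}
\item If there is exactly one such entry, it equals $1$. The tile is then a \emph{corner}.
\item Otherwise $\tau_{11}=\tau_{10}+\tau_{01}+\tau_{00}$, with $\circ$ read as $0$.
\end{itemize}
The tile with four entries $\circ$ is \emph{blank}. The corners with their entry at $(1,1)$, $(0,1)$, $(1,0)$, $(0,0)$ are called the \emph{root}, SE, NW and NE, respectively.

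Each site $u$ carries a tile $\tau_u$, a sign $\omega_u=\pm1$, and two labels $s_u,r_u\in\Z/3\Z$. We call $(s,r)$ the \emph{environment}. A horizontal bond $\{u,v\}$ is \emph{matched} if all of the following hold:
\begin{itemize}
\item if $s_v=s_u$ then $\tau_v=\tau_u$;
\item if $s_v=s_u+1$ then $(\tau_u)_{1j}=(\tau_v)_{0j}$ for $j=0,1$, and likewise with $u$ and $v$ exchanged;
\item if $\tau_u$ or $\tau_v$ is not blank then $r_u=r_v$.
\end{itemize}
For vertical bonds, exchange $s$ with $r$ and the two indices of the tiles. This definition does not distinguish the two ends of a bond. It is the environment that decides which side of a tile faces a given neighbour.

Let $\alpha_1(u)=z^k$, where $k$ is the number of horizontal neighbours $v$ of $u$ with $s_v=s_u+1$. Define $\alpha_2(u)$ in the same way from the vertical neighbours and $r$. The Boltzmann weight of a configuration is the product of the following factors.
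\begin{enumerate}
\item[(W1)] A factor $q^{15}$ for each vertical bond on which $s$ changes, and for each horizontal bond on which $r$ changes.
\item[(W2)] A factor $q$ for each bond on which $\omega$ changes; $1+6pqz^5$ for each site with $\omega_u=+1$; and $1+p^2z^5$ for each site with $\omega_u=-1$.
\item[(W3)] A factor $z^6$ for each unmatched bond.
\item[(W4)] A factor $1+q^2$ for each blank tile, $z$ for each SE or NW corner, and $cz$ for each NE corner. A root at $u$ has the factor
\[
\begin{cases}z^2\bigl(1+\alpha_1(u)\alpha_2(u)\bigr)&\text{if }\omega_u=+1,\\ z^2\bigl(\alpha_1(u)+\alpha_2(u)\bigr)&\text{if }\omega_u=-1.\end{cases}
\]
\end{enumerate}

These weights come from a mirror symmetric Hamiltonian that does not depend on $\beta$. Indeed, give each root an extra label $\nu\subseteq\{1,2\}$, of even size if $\omega_u=+1$ and of odd size otherwise, and replace its factor by $z^2\prod_{i\in\nu}\alpha_i(u)$. Each $\alpha_i(u)$ is a product of powers of $q$ attached to the two bonds at $u$ in direction $i$. The remaining site factors multiply to a polynomial in $q$ with non-negative integer coefficients. Write it as a sum of monomials with coefficient one, and add a label that selects one of them. Now every factor is a power of $q$. Let $F$ be the set of labelled spins, and share each site energy equally among the four adjacent bonds. This gives symmetric functions $V_1,V_2\ge0$. For either value of $\omega$ there is a constant configuration of energy zero.

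The extra labels at different sites do not interact. Summing over them, a Gibbs state of this Hamiltonian therefore projects to a Gibbs state for the weights (W1)--(W4). We work with these weights in the rest of this section and the next.

\begin{lem}\label{lem:det}
Fix the environment and the tiles to the left of and below a site. At most one tile that is not a corner matches both.
\end{lem}
\begin{proof}
If $s$ is constant on the horizontal bond or $r$ on the vertical bond, the tile must equal its neighbour. Otherwise one column and one row of the array are prescribed, hence three entries. A tile that is not a corner has an even number of entries $\circ$, which decides whether the fourth entry is $\circ$. If it is not, the linear relation gives its value.
\end{proof}

Define the \emph{order} of a configuration of tiles by
\[
\ord(\tau)=6\,\#\{\text{unmatched bonds}\}+2\,\#\{\text{roots}\}+\#\{\text{other corners}\}.
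\]
A root at $u$ is \emph{active} if $\alpha_1(u)<1$ and $\alpha_2(u)<1$. By (W4), the weight of a root depends on $\omega_u$ only if it is active.

\begin{lem}\label{lem:rect}
Fix any environment. Suppose that $\tau$ has finitely many non-blank tiles and an active root at the origin. Then $\ord(\tau)\ge5$. If $\ord(\tau)=5$, then, after reflections in the axes, the corners of $\tau$ are the root at $(0,0)$, SE at $(n,0)$, NW at $(0,m)$ and NE at $(n,m)$, for some $n,m\ge1$. In this case $\tau$ is determined by $n$, $m$ and the quadrant, and it has at least $n+m$ non-blank tiles.
\end{lem}
\begin{proof}
We may assume that all bonds are matched. After reflections we may assume $s_{e_1}=s_0+1$ and $r_{e_2}=r_0+1$.

We use the following observation, and its vertical analogue. Suppose a tile with $|J|=1$ forces a horizontal neighbour to be non-blank. That neighbour has the same set $J$. Unless it is a corner, it has $I=\{0,1\}$, so it forces the next tile in the row to be non-blank, whatever the environment. Since $\tau$ is finite, the row must reach a corner.

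Thus there is a first corner $(n,0)$ to the right of the origin, and all tiles up to it have $J=\{1\}$. We claim that $r_{(x,1)}=r_{(x,0)}+1$ for $0\le x\le n$. If this holds at $x<n$, then the tiles at $(x,0)$ and $(x,1)$ are both non-blank, and the third matching condition gives it at $x+1$. So the corner at $(n,0)$ forces the tile above it to be non-blank, and there is a corner at $(n,m')$ with $m'>0$. In the same way there are corners at $(0,m)$ and $(n',m)$ with $m,n'>0$.

This gives $\ord(\tau)\ge2+3$. In case of equality $(n,m')=(n',m)$, and only the origin carries a root. The sets $I$ and $J$ carried along the four sides then determine the types of the other corners. Finally, by Lemma \ref{lem:det}, a finite configuration with all bonds matched is determined by its corners.
\end{proof}

We call a configuration of order five as in the lemma an \emph{$(n,m)$-rectangle}.

The environment is \emph{flat} on $\Lambda_N$ if $s_{(x,y)}$ depends only on $x$ there, and $r_{(x,y)}$ only on $y$. We then lift $s-s_0$ and $r-r_0$ to functions $f(x)$ and $g(y)$ with values in $\Z$, steps in $\{-1,0,1\}$, and $f(0)=g(0)=0$. Say that $f$ \emph{crosses $L$ at time $n$} if
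\[
f(-1)=-1,\qquad 0<f(x)<L\ \text{ for }0<x<n,\qquad f(n)=L,\qquad f(n+1)=L+1 .
\]

\begin{lem}\label{lem:powers}
Let the environment be flat on $\Lambda_N$ and let $1\le n,m<N$. There is an $(n,m)$-rectangle in the first quadrant if and only if, for some $k\ge0$, $f$ crosses $p^k$ at time $n$ and $g$ crosses $p^k$ at time $m$. Its non-blank tiles then fill $[0,n]\times[0,m]$, and $\alpha_1(0)=\alpha_2(0)=z$.
\end{lem}
\begin{proof}
Let $D:\Z^2\to\mathbb F_p$ be the solution of
\[
D(i,j)=D(i-1,j)+D(i,j-1)+D(i-1,j-1)
\]
that equals $1$ on both axes. For $i,j\ge0$ these are the Delannoy numbers modulo $p$. Put
\[
\delta_L(j)=D(L,j)-D(L,j-1)=D(L-1,j)+D(L-1,j-1).
\]
The recurrence gives $D(i,-1)=(-1)^i$, so
\begin{equation}\label{eq:odd}
\delta_L(0)=2\ne0\qquad\text{for odd }L .
\end{equation}
For $L=wp^k>0$ with $p\nmid w$, it also gives the identity
\begin{equation}\label{eq:frob}
1+\sum_{j\ge1}\delta_L(j)Y^j=\Bigl(\frac{1+Y}{1-Y}\Bigr)^L=1+2wY^{p^k}+\cdots\qquad\text{in }\mathbb F_p[[Y]] .
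\end{equation}

Suppose the rectangle exists, and put $L=f(n)$ and $L'=g(m)$. We have $f(1)=1$. There are no corners in row $0$ outside $[0,n]$, so the observation in the previous proof gives $f(-1)=-1$ and $f(n+1)=L+1$. Matching the SE corner with its left neighbour gives $f(n-1)=L-1$. The same statements hold for $g$.

Along the bottom and left sides, the linear relation makes all entries other than $\circ$ equal to $1$. By Lemma \ref{lem:det} and induction, the tile at an interior point $(x,y)$ is
\[
\bigl(D(f(x)-1+i,\ g(y)-1+j)\bigr)_{i,j\in\{0,1\}} .
\]
For $0<y<m$, the tile at $(n,y)$ has $I=\{0\}$ and entries $D(L-1,g(y)-1)$ and $D(L-1,g(y))$. The linear relation says that their sum vanishes:
\begin{equation}\label{eq:side}
\delta_L(g(y))=0\qquad(0<y<m).
\end{equation}
If $m\ge2$, these values $g(y)$ fill an interval containing $1$ and $L'-1$. Hence the entry of the NE corner is $D(L-1,L'-1)=(-1)^{L'-1}$, and so $L'$ is odd. If $m=1$ then $L'=1$. By symmetry $L$ is odd too.

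By \eqref{eq:odd} and \eqref{eq:side}, $g$ does not vanish for $0<y<m$. So it is positive there and $L'\ge1$. Likewise $f$ is positive for $0<x<n$, and $L\ge1$. Write $L=wp^k$ with $p\nmid w$. By \eqref{eq:frob} and \eqref{eq:side}, $g$ avoids $p^k$ for $0<y<m$, so it stays below $p^k$. Therefore $L'\le p^k\le L$. By symmetry $L\le L'$. Thus $L=L'=p^k$, and both crossing conditions hold.

Conversely, let $L=p^k$, and consider the array equal to $D$ on $[0,L-1]^2$ and to $\circ$ elsewhere. By \eqref{eq:frob} we have $D(L-1,j)=D(j,L-1)=(-1)^j$ for $0\le j<L$. So every $2\times2$ window of this array is a tile. For $(x,y)\in[0,n]\times[0,m]$, place at $(x,y)$ the window with upper right position $(f(x),g(y))$. Place blank tiles elsewhere. The crossing conditions ensure that all bonds are matched and that there are exactly four corners. This is the required rectangle.
\end{proof}

\section{Analysis of the zero-temperature limit}\label{sec:analysis}

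Throughout this section $\beta$ is large, and $C$ and the implied constants are absolute. We add a factor $e^{\eta\omega_u}$ at each site, where $|\eta|\le z^6$. Theorem \ref{thm:main} needs only $\eta=0$; the general case is used in Section \ref{sec:iso}. Let $\mu$ be any Gibbs state, and put
\[
N=\lceil q^{-4}\rceil,\qquad R=\lceil q^{-16}\rceil .
\]

Fix the environment, the signs, and the tiles outside a box $\Lambda$. Let $|\tau|$ be the number of non-blank tiles in $\Lambda$. In $\ord(\tau)$ count the corners in $\Lambda$ and the bonds that meet $\Lambda$. After division by $(1+q^2)^{|\Lambda|}$, the weight of the tiles in $\Lambda$ satisfies
\[
w(\tau)\le t^{|\tau|}\,c^{\#\text{corners}}\,z^{\ord(\tau)} .
\]
Moreover, for $0<x\le1$,
\begin{equation}\label{eq:count}
\sum_\tau c^{\#\text{corners}}\,x^{\ord(\tau)}\le(1+Cx)^{|\Lambda|}.
\end{equation}
To see this, discard the bonds leaving $\Lambda$ to the right and upwards, and sum over the sites one at a time, starting from the upper right. By Lemma \ref{lem:det}, given its left and lower neighbours, at most one tile contributes $1$, and every other tile contributes at most $cx$.

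We first show that non-blank tiles are rare, uniformly in the boundary condition. The iteration below is a discrete form of the hole-filling argument \cite{Widman}.

\begin{lem}\label{lem:rare}
Given the environment, the signs, and the tiles outside $u+\Lambda_N$, the probability that $\tau_u$ is not blank is at most $Czq^{-9}$.
\end{lem}
\begin{proof}
Take $u=0$, and let $a_n$ be the conditional expectation of the number of non-blank tiles in $\Lambda_n$. Let $n\le N$, and condition further on all tiles outside $\Lambda_n$. Suppose that $k$ tiles in $\Lambda_{n+1}\setminus\Lambda_n$ are non-blank. The blank filling of $\Lambda_n$ has weight at least $z^{6k}$. So by \eqref{eq:count} the expectation of $t^{-|\tau|}$ is at most $z^{-6k}(1+Cz)^{|\Lambda_n|}$. Apply Jensen's inequality and average over the further conditioning:
\[
a_n\log(1+q^2)\le1200\beta\,(a_{n+1}-a_n)+Cz|\Lambda_n| .
\]
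For large $\beta$ this gives $(1+q^3)a_n\le a_{n+1}+Cz|\Lambda_n|$. Hence
\[
a_0\le(1+q^3)^{-N-1}|\Lambda_{N+1}|+Cz\sum_{n\ge0}(1+q^3)^{-n}(2n+1)^2\le Czq^{-9}.\qedhere
\]
\end{proof}

The \emph{uniform flat} environment is the flat environment whose column labels $s$ and row labels $r$ are independent and uniform. Its lifts $f$ and $g$ are independent random walks with steps uniform in $\{-1,0,1\}$.

\begin{lem}\label{lem:env}
Given the signs, the law of the environment on $\Lambda_N$ is within $Cq^7$ of the uniform flat law in total variation.
\end{lem}
\begin{proof}
By Lemma \ref{lem:rare}, all tiles in $\Lambda_{R+1}$ are blank except with probability $CR^2zq^{-9}\le Cq^7$. Condition on such tiles and on the environment outside $\Lambda_R$. In $\Lambda_R$ only the factors (W1) remain. So the columns of $s$ and the rows of $r$ are independent three-state Potts chains with fixed ends.

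Their transition matrix has second eigenvalue $(1-q^{15})/(1+2q^{15})$. On $[-N,N]$ each chain is therefore within $Ce^{-1/(2q)}$ of the stationary chain. The stationary chain has uniform marginals, and is constant on $[-N,N]$ except with probability $CNq^{15}$. Summing over the $2(2N+1)$ chains that meet $\Lambda_N$ proves the lemma.
\end{proof}

Start the walk at $1$ and condition it to reach $p^k$ before $0$. Let $H_k$ be the time this takes, with $H_0=0$. Let $T_k,T_k'$ be independent copies of $H_k+2$, and define
\[
\Delta(q)=\sum_{k\ge0}p^{-2k}\,\E\bigl[1-t^{T_kT_k'}\bigr].
\]
The influence of the tiles on the sign at the origin is measured by
\[
G=\mathbf 1\{\tau_0\text{ is the root}\}\,\frac{(1-\alpha_1(0))(1-\alpha_2(0))}{1+\alpha_1(0)\alpha_2(0)} .
\]
We have $0\le G\le1$, and $G>0$ exactly when there is an active root at the origin.

\begin{lem}\label{lem:G}
Almost surely on $\{\omega_0=+1\}$,
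\[
\mu(G\mid\omega)=z^5\bigl(p^2-(p^2-1)\Delta(q)+O(q^2)\bigr).
\]
\end{lem}
\begin{proof}
Condition first on the environment as well as on the signs. Consider the seven rings $\{\|u\|_\infty=jR\}$, $1\le j\le7$. They are more than $N$ apart. Applying Lemma \ref{lem:rare} successively to one site on each ring, the probability that every ring contains a non-blank tile is at most
\[
(CRzq^{-9})^7\le z^6 .
\]
Otherwise let $j$ be the largest index of a blank ring. The value of $j$ is determined by the tiles outside $\Lambda=\Lambda_{jR-1}$. Given those tiles, the law in $\Lambda$ is the Gibbs distribution with blank boundary condition.

By \eqref{eq:count}, its partition function lies in $[1,1+CzR^2]$. By \eqref{eq:count} with $x=R^{-2}$, the configurations of order at least $6$ have total weight at most
\[
(zR^2)^6(1+CR^{-2})^{|\Lambda|}\le Cz^5q^8 .
\]
By Lemma \ref{lem:rect}, the other configurations with $G>0$ are rectangles. For each $(n,m)$ there are at most four, each of weight at most $Cz^5t^{n+m}$. So their total weight is at most $Cz^5q^{-4}$ in every environment. Those with $\max(n,m)\ge N$ contribute at most $Cz^5q^{-4}t^N$, which is smaller than any power of $q$.

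Thus $\mu(G\mid s,r,\omega)\le Cz^5q^{-4}$ always. If the environment is flat on $\Lambda_N$, then Lemma \ref{lem:powers} gives
\[
\mu(G\mid s,r,\omega)=z^5\bigl(W+O(q^2)\bigr),\qquad W=c\sum t^{(n+1)(m+1)} .
\]
The sum is over the rectangles with $n,m<N$ in all four quadrants. Here $W\le Cq^{-4}$, and $W$ depends only on the environment in $\Lambda_N$. By Lemma \ref{lem:env}, averaging $W$ over the uniform flat environment instead of the true one causes an error $O(q^3)$.

In the uniform flat environment, $f$ crosses $p^k$ at some time $n$ with probability $3^{-3}p^{-k}$. Indeed, three steps are prescribed, and the walk from $1$ must reach $p^k$ before $0$. Given this event, $n+1$ has the law of $T_k$. Dropping the restriction $n,m<N$ costs $O(t^N)$. So up to this error the mean of $W$ is
\[
\frac{4c}{729}\sum_{k\ge0}p^{-2k}\,\E\,t^{T_kT_k'}=p^2-(p^2-1)\Delta(q).\qedhere
\]
\end{proof}

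The sum defining $\Delta$ is lacunary, and this makes $\Delta(q)/q$ oscillate.

\begin{lem}\label{lem:osc}
Let $q=p^{-\ell}$. If $\ell$ is odd then $(p^2-1)\Delta(q)\le5pq$. If $\ell$ is even and large then $\Delta(q)\ge q/60$.
\end{lem}
\begin{proof}
Let $X_n$ be the walk started at $1$, let $L=p^k$, and let $\lambda=(1+2\cosh\theta)/3$. Optional stopping for the martingales $X_n^3-2nX_n$ and $\lambda^{-n}\sinh(\theta X_n)$ gives
\[
\E H_k=\frac{L^2-1}2,\qquad\E\lambda^{-H_k}=\frac{L\sinh\theta}{\sinh L\theta}.
\]
In particular $\E T_k\le2p^{2k}$. For $\ell=2j+1$, the bound $1-t^x\le\min(1,q^2x)$ gives
\[
\Delta(q)\le4q^2\sum_{k\le j}p^{2k}+\sum_{k>j}p^{-2k}\le\frac{5p^{-2j}}{p^2-1}=\frac{5pq}{p^2-1}.
\]

Now let $\ell=2k$, so that $q=L^{-2}$. Take $\theta=6/L$. Then $\lambda=1+12L^{-2}+O(L^{-4})$, and Markov's inequality gives
\[
\limsup_{k\to\infty}\mathbb P(H_k\le L^2/5)\le\frac{6e^{12/5}}{\sinh6}<\frac13 .
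\]
Keeping only the $k$-th term of $\Delta$, we get
\[
\Delta(q)/q\ge\tfrac49\bigl(1-t^{L^4/25}\bigr)\longrightarrow\tfrac49\bigl(1-e^{-1/25}\bigr)>\tfrac1{60}.\qedhere
\]
\end{proof}

It remains to amplify this oscillation. We use two classical facts. The first is Holley's inequality \cite[Theorem 4.8]{GHM}. Let $\pi,\pi'$ be strictly positive probability measures on $\{\pm1\}^\Lambda$, with $\Lambda$ finite. Suppose that
\[
\pi'(\omega_u=+1\mid\zeta')\le\pi(\omega_u=+1\mid\zeta)
\]
for every $u$ and all configurations $\zeta'\le\zeta$ off $u$. Then $\pi$ stochastically dominates $\pi'$.

The second concerns the nearest-neighbour Ising ferromagnet on $\Z^2$ with coupling $\beta/2$. In any positive field it has a unique Gibbs state. The magnetization of that state is at least the spontaneous magnetization $m^*(\beta/2)$, which tends to $1$ as $\beta\to\infty$ \cite[Chapter 3]{FV}.

\begin{prop}\label{prop:sign}
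Let $\ell$ be large, $\beta=\beta_\ell$ and $|\eta|\le z^6$. Every Gibbs state satisfies $(-1)^{\ell+1}\mu(\omega_u)\ge m^*(\beta/2)$ at every site $u$.
\end{prop}
\begin{proof}
Changing $\omega_0$ from $+1$ to $-1$ multiplies the factor (W4) at the origin by $1-G$. Apart from this it affects only (W2) and the field $\eta$. Let $\mathcal F$ be generated by the signs off the origin. The DLR equation at the origin gives
\[
\frac{\mu(\omega_0=+1\mid\mathcal F)}{\mu(\omega_0=-1\mid\mathcal F)}=\exp\Bigl(\beta\sum_{v\sim0}\omega_v+\kappa\Bigr),
\]
where
\begin{align*}
\kappa&=2\eta+\log\frac{1+6pqz^5}{1+p^2z^5}-\log\bigl(1-\mu(G\mid\mathcal F,\ \omega_0=+1)\bigr)\\
&=z^5\bigl(6pq-(p^2-1)\Delta(q)+O(q^2)\bigr)
\end{align*}
by Lemma \ref{lem:G}. Since $6p=2406$ and $(p^2-1)/60=2680$, Lemma \ref{lem:osc} gives
\[
(-1)^{\ell+1}\kappa\ge qz^5 .
\]
The same holds at every site, because translates of $\mu$ are Gibbs states.

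Let $\ell$ be odd. Consider the law of the signs in a finite box, given the signs outside it. By Holley's inequality it dominates the Ising distribution with coupling $\beta/2$, field $qz^5/2$ and minus boundary condition. Letting the box increase to $\Z^2$ gives the claim. For even $\ell$, exchange plus and minus.
\end{proof}

Taking $\eta=0$ proves Theorem \ref{thm:main}.

\section{Remarks}\label{sec:remarks}

\subsection{Phase coexistence}

Reflection positivity turns the oscillation into phase transitions, by the method of Koteck\'y and Shlosman \cite{KS}.

\begin{prop}\label{prop:coex}
In the planar model, for all large $\ell$ there is $\beta\in(\beta_\ell,\beta_{\ell+1})$ at which one ergodic equilibrium state has $\mu(\omega_0)>1/2$ and another has $\mu(\omega_0)<-1/2$.
\end{prop}
\begin{proof}
Work on the torus of even side $n$. Call a unit square bad if $\omega$ is not constant on it. If all squares are bad, then $\omega$ changes on at least $n^2$ bonds. The partition function is at least $1$, so this event has probability at most $(|F|q)^{n^2}$. The chessboard estimate \cite{FILS,Biskup} bounds the probability that $k$ given squares are bad by the $k/n^2$-th power of this probability, hence by $(|F|q)^k$. By the Peierls argument, for large $\beta$ we have $\langle\omega_u\omega_v\rangle\ge3/4$ for all $u,v$ and all large $n$.

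Limits of torus measures are invariant Gibbs states. So for large $n$, Proposition \ref{prop:sign} shows that $\langle\omega_0\rangle$ has opposite signs at $\beta_\ell$ and $\beta_{\ell+1}$. By continuity it vanishes in between. Passing to a subsequential limit, we obtain $\beta$ and an equilibrium state at $\beta$ whose ergodic components have magnetization of mean $0$ and mean square at least $3/4$. By Proposition \ref{prop:sign}, $\beta$ is not an endpoint. A centred random variable with values in $[-1/2,1]$ or in $[-1,1/2]$ has mean square at most $1/2$, and the claim follows.
\end{proof}

\subsection{Dependence on the parameters}

The coefficient $p^2$ in (W2) cancels the constant term in Lemma \ref{lem:G} exactly. We therefore make no claim that the example survives perturbation. The prime $401$ and the exponents were chosen to keep the estimates short.

\subsection{A single symmetric matrix}

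The planar model is invariant under the reflection in the diagonal, provided that this reflection also exchanges $s$ with $r$ and transposes the tiles. If instead $V_1=V_2$, a model is also reflection positive across diagonals. This seems to exclude the long straight sides of our rectangles.

\begin{problem*}
Suppose $V_1=\dots=V_d$ is symmetric and $F$ is finite. Is there always a family of Gibbs states that converges as $\beta\to+\infty$?
\end{problem*}

\section{The isotropic case}\label{sec:iso}

\subsection{Realizing one model inside another}

Consider any planar model \eqref{eq:H}, not necessarily mirror symmetric, and a function $\omega:F\to[-1,1]$. Let $P(\beta,\eta)$ be the pressure for the weight $\exp(-\beta H+\eta\sum_u\omega(\sigma_u))$. Assume $\beta\ge1$ and $|\eta|\le1$. Constants may now depend on the model, but not on $\beta$ or $\eta$. For finite $D\subset\Z^2$, let $\partial D$ be the set of bonds leaving $D$, and $Z_D$ the partition function with free boundary condition.

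\begin{lem}\label{lem:surface}
For every finite $D$ we have $\log Z_D\le|D|\,P(\beta,\eta)+C\beta|\partial D|$.
\end{lem}
\begin{proof}
Let $\mu$ be an equilibrium state, and write $\operatorname{Ent}$ for Shannon entropy. The chain rule in lexicographic order gives $\operatorname{Ent}(\sigma_D\mid\sigma_{D^c})\le|D|\,h(\mu)$. By the DLR equations, the left side is at least
\[
\log Z_D+|D|\,\mu\bigl(\beta V_1+\beta V_2-\eta\omega\bigr)-C\beta|\partial D| .
\]
Since $P=h(\mu)-\mu(\beta V_1+\beta V_2-\eta\omega)$, the lemma follows.
\end{proof}

Let $\mathcal A$ be a finite alphabet and $M\ge1$. Let $\psi,\phi,\chi$ be local functions on $\mathcal A^{\Z^2}$, with $\psi$ taking non-negative integer values. A set of configurations is a \emph{copy} of the model if it has the following description.
\begin{itemize}
\item The lattice is divided into a grid of $M\times M$ cells, which is identified with $\Z^2$ by a map preserving adjacency.
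\item Each cell has a list of distinct patterns indexed by $F$. The set consists of all configurations in which every cell carries a pattern from its list. Its points thus correspond to configurations $\sigma\in F^{\Z^2}$.
\item On this set, the sums of the translates of $\phi$ and of $\chi$ over any finite $D$ equal, up to $O(|\partial D|)$, the energy of $\sigma$ and the sum of $\omega(\sigma_u)$ over the cells contained in $D$.
\end{itemize}
Let $X$ be the shift of finite type on which all translates of $\psi$ vanish. We call $(\psi,\phi,\chi)$ a \emph{realization} if $X$ is a finite union of disjoint \emph{pieces}, permuted by the shifts, such that each piece is either a copy or a constant configuration on which $\phi=\chi=0$, and at least one piece is a copy. Let $P_K(\beta,\eta)$ be the pressure of the potential $-\beta(K\psi+\phi)+\eta\chi$.

\begin{prop}\label{prop:pressure}
Given a realization and $k>0$, for all large $K$ we have
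\[
0\le P_K(\beta,\eta)-M^{-2}P(\beta,\eta)\le e^{-k\beta}
\]
whenever $\beta\ge1$, $|\eta|\le1$ and $P(\beta,\eta)\ge0$.
\end{prop}
\begin{proof}
The lower bound follows by restricting the partition function to one copy.

For the upper bound, choose $\rho_0$ larger than $M$ plus the ranges of $\phi$ and $\chi$, and so large that points of different pieces never agree on $\Lambda_{\rho_0}$. As the shifts permute the pieces, such points do not agree on any translate of $\Lambda_{\rho_0}$ either. By compactness there is $\rho$ with the following property: if the translates of $\psi$ vanish at all sites of $u+\Lambda_\rho$, then the configuration agrees on $u+\Lambda_{\rho_0+1}$ with a point of $X$. Call such a site $u$ good, and call the piece containing that point its type. Adjacent good sites have the same type.

Consider the partition function in $\Lambda_n$ with a fixed boundary condition. Fix the set $B$ of sites that are not good. Reading each row from left to right, there are at most $C^{|B|+n}$ ways to assign types to the other sites. Fix one, and let $D_i$ be the set of sites of type $i$. Then
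\[
\sum_i|\partial D_i|\le C(|B|+n),
\]
and the sum of the translates of $\psi$ over $\Lambda_n$ is at least $(|B|-Cn)/|\Lambda_\rho|$.

Suppose piece $i$ is a copy. Every cell that meets $D_i$, or is seen from $D_i$ by $\phi$ or $\chi$, carries a pattern from its list. At most $C|\partial D_i|$ sites of $D_i$ lie in cells not contained in $D_i$. Apply Lemma \ref{lem:surface} to the cells contained in $D_i$, and use $P\ge0$. The sum over the configurations on $D_i$ of the largest possible weight from $-\beta\phi+\eta\chi$ on $D_i$ is then at most
\[
\exp\bigl(M^{-2}P\,|D_i|+C\beta|\partial D_i|\bigr).
\]
The same bound holds for a constant piece, again because $P\ge0$. The sites of $B$ contribute at most $e^{C\beta|B|}$, apart from the factor coming from $\psi$. Summing over $B$, the partition function is at most
\[
e^{O(n)}\,e^{M^{-2}P|\Lambda_n|}\,\bigl(1+e^{-\beta(K/|\Lambda_\rho|-C)}\bigr)^{|\Lambda_n|}.
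\]
Here $C$ does not depend on $K$, while the term $O(n)$ may depend on $K$ and $\beta$. Let $n\to\infty$ and take $K\ge(k+C)|\Lambda_\rho|$.
\end{proof}

\begin{prop}\label{prop:transfer}
For every realization of the model of Section \ref{sec:construction} and all large $K$, no family of equilibrium states of $-\beta(K\psi+\phi)$ converges as $\beta\to+\infty$.
\end{prop}
\begin{proof}
In this model $P\ge0$, because there are constant configurations of energy zero with either sign. Take $k=1400$, so that $e^{-k\beta}=z^7$. Let $\beta=\beta_\ell$ with $\ell$ large, and let $\epsilon=(-1)^{\ell+1}$. Insert an equilibrium state at $\eta=-\epsilon z^6$ into the variational principle at $\eta=0$. Proposition \ref{prop:sign} gives
\[
P(\beta,0)-P(\beta,-\epsilon z^6)\ge z^6/2 .
\]
Now let $\mu$ be any equilibrium state of $-\beta(K\psi+\phi)$. The variational principle and Proposition \ref{prop:pressure} give
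\[
\epsilon z^6\mu(\chi)\ge P_K(\beta,0)-P_K(\beta,-\epsilon z^6)\ge\frac{z^6}{2M^2}-z^7 .
\]
So $(-1)^{\ell+1}\mu(\chi)\ge1/(4M^2)$ for all large $\ell$.
\end{proof}

It remains to find realizations in the two classes of Theorem \ref{thm:iso}.

\subsection{Nearest and next-nearest neighbours}

Take $M=1$ and $\mathcal A=F\times(\Z/2\Z)^2$, and call the second coordinate the colour. The penalty $\psi$ charges each nearest-neighbour pair whose colours differ by neither $e_1$ nor $e_2$, and each diagonal pair whose colours do not differ by $e_1+e_2$. The energy $\phi$ applies $V_i$ to each nearest-neighbour pair whose colours differ by $e_i$. Let $\chi=\omega(\sigma_0)$.

If there is no penalty, then consecutive sides of every unit square have different colour differences. So the colour difference is $e_1$ on all horizontal bonds and $e_2$ on all vertical bonds, or the reverse. There are eight such colourings, and each gives a copy. Since $V_1$ and $V_2$ are symmetric, $K\psi+\phi$ has the form required in Theorem \ref{thm:iso}(b), which now follows from Proposition \ref{prop:transfer}.

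\subsection{Ising spins}

We realize an arbitrary planar model \eqref{eq:H} as a lattice gas with occupation numbers $\xi_x\in\{0,1\}$. Each cell will contain one particle, whose displacement from the centre records the spin. In this subsection $|\cdot|$ is the sup-norm.

Enumerate $F\times(\Z/3\Z)^2$ by positive integers $a$. Write $\gamma(a)\in(\Z/3\Z)^2$ for the second coordinate, and let $V_i$ and $\omega$ act on the first. Put $o(a)=(7^{2a},7^{2a+1})$. Let $\Gamma$ be the symmetry group of the square, and let $\Gamma_0$ consist of the four maps $(x,y)\mapsto(\pm x,y)$ and $(x,y)\mapsto(\pm y,x)$. Then $\Gamma=\Gamma_0\cup-\Gamma_0$. Let $O$ be the set of the vectors $g\,o(a)$ with $g\in\Gamma_0$; these vectors are distinct.

A sum of three elements of $O$ determines its summands up to order. Indeed, the base-$7$ expansion of the second coordinate of the sum gives the summands up to the signs of their first coordinates. The expansion of the first coordinate with digits in $[-3,3]$ then gives these signs. In particular, a non-zero element of $O-O$ is a difference in only one way.

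\begin{lem}\label{lem:sidon}
Let $Y\subset\Z^2$ have at least three elements and satisfy $Y-Y\subseteq O-O$. Then $Y\subseteq b+\epsilon O$ for a unique $b\in\Z^2$ and a unique sign $\epsilon$.
\end{lem}
\begin{proof}
Fix $y_0\in Y$, and for $y\ne y_0$ write $y-y_0=o_y-o_y'$. If $y,\tilde y\in Y\setminus\{y_0\}$ and $y-\tilde y=o-o'$, then
\[
o_y+o'_{\tilde y}+o'=o_y'+o_{\tilde y}+o .
\]
So $o_y=o_{\tilde y}$ or $o_y'=o'_{\tilde y}$, since otherwise the first two terms on the left would both have to be paired with the single term $o$. Distinct pairs, any two of which agree in one coordinate, all agree in the same coordinate, and in only one. If this is the second coordinate then $Y\subseteq y_0-o_y'+O$. If it is the first then $Y\subseteq y_0+o_y-O$. Conversely, an inclusion $Y\subseteq b+\epsilon O$ forces the corresponding coordinate to be constant, and its value determines $b$.
\end{proof}

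Let $M$ be a multiple of $10$ with $M\ge100\max_{o\in O}|o|$. Call a vector \emph{legal} if it has the form
\begin{equation}\label{eq:legal}
g\bigl(Mv+o(a')-o(a)\bigr),\qquad g\in\Gamma_0,\quad0<|v|\le2,\quad\gamma(a')-\gamma(a)\equiv v\pmod 3 .
\end{equation}
Here $a\ne a'$, so a legal vector determines $g,v,a,a'$. Its negative corresponds to $g,-v,a',a$. Hence the set of legal vectors is $\Gamma$-invariant. For each of the four unit vectors $e$, let $\mathcal N_e$ be the number of particles in $Me+\Lambda_{M/10}$. Define
\[
\psi=\xi_0\sum_{\substack{0<|x|\le5M/2\\ x\text{ not legal}}}\xi_x+\sum_e\bigl(\xi_0(1-\mathcal N_e)+\mathcal N_e(\mathcal N_e-1)\bigr).
\]
A term of the last sum equals $(\mathcal N_e-1)^2$ if $\xi_0=1$, and $\mathcal N_e(\mathcal N_e-1)$ otherwise. So $\psi\ge0$.

For $x$ as in \eqref{eq:legal}, put $A(x)=V_i(a,a')$ if $v=e_i$, and $A(x)=V_i(a',a)$ if $v=-e_i$. In both cases put $A'(x)=\omega(a)+\omega(a')$. Set $A=A'=0$ at all other vectors, and define
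\[
\phi=\frac12\,\xi_0\sum_xA(x)\,\xi_x,\qquad\chi=\frac18\,\xi_0\sum_xA'(x)\,\xi_x .
\]
The functions $\psi,\phi,\chi$ are $\Gamma$-invariant polynomials of degree two.

\begin{lem}\label{lem:ising}
$(\psi,\phi,\chi)$ is a realization.
\end{lem}
\begin{proof}
Let $X_0$ consist of the configurations with particles at the points $Mu+o(\sigma_u,\,u\bmod3)$, $u\in\Z^2$, where $\sigma\in F^{\Z^2}$. This is a copy, and it is contained in $X$. The same is true of its finitely many images under isometries of the lattice. The empty configuration lies in $X$ as well.

Conversely, take a non-empty configuration in $X$. Two distinct particles within distance $5M/2$ have a legal difference, which lies within $M/50$ of a non-zero point of $M\Z^2$. Each particle $x$ has exactly one neighbour in $x+Me+\Lambda_{M/10}$, for each $e$. Particles closer than $M/2$ coincide, so the moves to opposite neighbours are inverse to each other and all four moves commute.

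Starting from one particle we thus obtain particles $x(u)=Mu+y(u)$, $u\in\Z^2$, with $|y(u+e)-y(u)|\le M/50$. There are no others, since any other particle would be too close to some $x(u)$. If $0<|u-u'|\le2$, then $x(u)-x(u')$ is legal, and $y(u)-y(u')$ is a non-zero element of $O-O$.

Apply Lemma \ref{lem:sidon} to the values of $y$ on each $3\times3$ block. Adjacent blocks share six values, so $b$ and $\epsilon$ are the same for all blocks. After a point reflection we may assume $\epsilon=+1$, that is, $y(u)=b+g_u\,o(a_u)$. By \eqref{eq:legal}, $g_u$ is a constant $g$, and $\gamma(a_u)-g^{-1}u$ is constant modulo $3$. So the configuration lies in a translate of $gX_0$.

The uniqueness in Lemma \ref{lem:sidon} shows that the configuration determines the centres of the cells, the isometry and the values $\gamma(a_u)$. Hence two images of $X_0$ are equal or disjoint.
\end{proof}

Since $\xi_x^2=\xi_x$, the substitution $\xi_x=(1+\sigma_x)/2$ turns the sum of the translates of $K\psi+\phi$ into an Ising Hamiltonian of the form in Theorem \ref{thm:iso}(a), up to a constant. Proposition \ref{prop:transfer} completes the proof of that theorem. As $\chi$ is quadratic, the divergence is already visible in the one- and two-point functions.

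\subsection{Non-periodic ground states}

The same reduction shows that an Ising model as in Theorem \ref{thm:iso}(a) can have no periodic ground state. Let $F$ be an aperiodic set of Wang tiles \cite{Robinson}. Let $V_i$ be $-1$ on matching pairs and $0$ otherwise, so that $P(\beta,0)\ge2\beta$.

Letting $\beta\to\infty$ in Proposition \ref{prop:pressure}, the minimum of $\mu(K\psi+\phi)$ over invariant measures is $-2/M^2$ for all large $K$. A minimizer for $K+1$ must therefore have $\mu(\psi)=0$ and $\mu(\phi)=-2/M^2$. It is then carried by configurations that encode valid tilings, and none of these is periodic.

\end{document}
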